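\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newenvironment{eqcond}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}

\newcommand{\Rw}{\Rightarrow}
\newcommand{\uto}{\rightsquigarrow}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
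\newcommand{\J}{\mathsf{J}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tup}[1]{\langle #1\rangle}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alex}{Alex}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Geom}{Geom}

\begin{document}

\title{Continuous Categories via Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18A35, 18B35, 18F10, 18F60, 03G30, 54A20}
\keywords{Ultraconvergence space, virtual ultracategory, injective space, weighted limit, continuous category, topos, conceptual completeness}

\begin{abstract}
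By theorems of Scott and Day, the injective T$_0$-spaces are the continuous lattices, and these are the algebras for a monad on $\SET$. Hofmann explained this by treating ultrafilter convergence as the hom-functor of a category. We prove the corresponding theorem when convergence takes values in sets, that is, for ultraconvergence spaces (virtual ultracategories). A taut ultraconvergence space is injective if and only if it has all weighted limits, and if and only if it is a category in which limits and filtered colimits exist and distribute, with convergence given by ultraproducts. In particular, the injective spaces are the pseudoalgebras for a pseudomonad on $\CAT$. This holds although there are not enough injectives. As applications we obtain a short proof of strong conceptual completeness for geometric logic, and we show that a topos with enough points is injective as soon as it is Kan injective with respect to embeddings of topological spaces.
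\end{abstract}

\maketitle

\section*{Introduction}

D.\ Scott \cite{Sco72} identified the injective T$_0$-spaces as the continuous lattices, and A.\ Day \cite{Day75} showed that these are the algebras for the filter monad. In \cite{Hof11}, D.\ Hofmann accounts for the algebraic nature of injectivity by taking seriously an analogy which goes back to M.\ Barr \cite{Bar70} and F.W.\ Lawvere \cite{Law73}: a space is a kind of category, with convergent ultrafilters as arrows. Injectivity then becomes cocompleteness, and the filter space becomes a space of presheaves. His argument allows convergence to take values in a quantale, and it has led to a theory of relative injectivity \cite{CH09} and of metric domains \cite{GH13}.

In a genuine category, however, the arrows between two objects form a set. Spaces in which an ultrafilter may converge to a point in many different ways were already considered by Burroni \cite{Bur71}. A version which fits topos theory was found recently by Saadia \cite{Saa25}, by van Gool, Marqu\`es and Tarantino \cite{GMT25} and, in a slightly weaker form, by Hamad \cite{Ham25}. We follow \cite{GMT25} and speak of \emph{ultraconvergence spaces}. The guiding example is a class of models, where an arrow from $x$ to a family $(y_i)$ indexed by an ultrafilter $\mu$ is a homomorphism
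\[
x\longrightarrow\textstyle\prod_\mu y_i
\]
into the ultraproduct. Extending work of Makkai \cite{Mak87} and Lurie \cite{Lur18}, these authors prove that a topos with enough points can be recovered from its ultraconvergence space of points. Topological spaces and spaces of points of toposes satisfy a descent condition, isolated by Saadia and Yuksel \cite{SY26} under the name \emph{tautness}.

The subject of this paper is the theorem of Scott, Day and Hofmann for these spaces. Our main result is Theorem \ref{Main}. It says that a taut space is injective precisely if it has all weighted limits, and precisely if it is a \emph{precontinuous category} in the sense of Ad\'amek, Lawvere and Rosick\'y \cite{ALR03}, with convergence given by the displayed formula. (Arrows run here from the limit point to the ultrafilter, so the colimits of \cite{Hof11} turn into limits.) Thus an extension property forces the existence of limits and filtered colimits, the distributive law between them, and the whole convergence structure. The continuous maps between injective spaces are the functors preserving filtered colimits, and it follows from \cite{ALR03} that the injective spaces are monadic over $\CAT$ (Theorem \ref{Monadic}).

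The closest earlier result is the description of injective toposes by Johnstone \cite{Joh81} and Johnstone and Joyal \cite{JJ82}. Their proof, like those of Scott and Hofmann, starts by embedding the given object into a standard injective one. That step is not available here. A taut space need not come from a topos \cite{SY26}, and we show that it need not embed into \emph{any} injective space (Example \ref{Circle}). So no presheaf construction can do the job it does in \cite{Hof11}. We obtain the exactness properties of an injective space from a few explicit extension problems for topological spaces, and then use descent to build filtered colimits out of limits. We treat only set-valued convergence; our theorem contains the topological case of \cite{Hof11}, but not the case of a general quantale.

We close with two applications to toposes. Firstly, the space $\SET$ is injective, and the reconstruction theorem of \cite{Saa25,GMT25,Ham25} follows from this in a few lines (Theorem \ref{Makkai}). The same fact answers, for small spaces, the question left open in \cite[Table 1]{SY26} whether a fully faithful map induces an embedding of toposes. Secondly, we get a criterion in the style of Baer: a topos with enough points is injective if and only if it is Kan injective with respect to embeddings of ordinary topological spaces (Theorem \ref{Baer}).

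\section{The Setting}

We fix a universe and assume the axiom of choice. Sets are small, categories are locally small, and limits and colimits have small index categories. Every filtered category receives a final functor from a directed set, so we pass freely between filtered and directed colimits.

\subsection{Ultrafilters}
Let $\mu$ be an ultrafilter on a set $I$. A \emph{$\mu$-family} $(y_i)_\mu$ is a family defined for $\mu$-almost all $i$, taken up to equality almost everywhere. An \emph{ultrafamily} is a $\mu$-family for some $\mu$. A \emph{morphism} $h:\kappa\to\mu$ of ultrafilters is a $\kappa$-family in $I$ under which $\kappa$ has image $\mu$. The ultrafilter on a singleton is denoted by $1$.

Given ultrafilters $\nu_i$ on sets $J_i$, the \emph{sum} $\sum_\mu\nu_i$ consists of those $E\subseteq\coprod_iJ_i$ with $E\cap J_i\in\nu_i$ for almost all $i$. We write $\pi:\sum_\mu\nu_i\to\mu$ for the projection. A $\mu$-family of ultrafamilies $\fry_i$ gives in this way an ultrafamily $\sum_\mu\fry_i$. We put $\tau\otimes\mu=\sum_\tau\mu$, with second projection $\pi':\tau\otimes\mu\to\mu$. Morphisms $h:\kappa\to\mu$ and $p_k:\lambda_k\to\nu_{h(k)}$ induce
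\[
h\otimes p:\textstyle\sum_\kappa\lambda_k\to\sum_\mu\nu_i,\qquad(k,l)\mapsto(h(k),p_k(l)).
\]
An ultrafilter on a directed set is \emph{final} if it contains all principal up-sets. Every directed set carries one.

The following facts are standard; the second one is the combinatorial content of Frayne's theorem \cite{FMS62}.

\begin{lemma}\label{UF}
\begin{enumerate}
\item Any two morphisms $\kappa\to\mu\leftarrow\lambda$ can be completed to a commutative square.
\item For each $u:\rho\to\sigma$ there are an ultrafilter $\tau$ and $v:\tau\otimes\sigma\to\rho$ with $uv=\pi'$.
\item Let $\sum_I\nu_i$ be the filter of all $E\subseteq\coprod_iJ_i$ with $E\cap J_i\in\nu_i$ for every $i\in I$. An ultrafilter containing this filter equals $\sum_\kappa\nu_i$, where $\kappa$ is its image on $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sets $A\times_IB$ with $A\in\kappa$ and $B\in\lambda$ generate a proper filter; extend it to an ultrafilter.

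(2) Let $\tau$ be final on the set $\rho$, ordered by reverse inclusion. For $A\in\rho$ and $t\in u(A)$, choose $v(A,t)\in A\cap u^{-1}(t)$.

(3) Let $E\in\sum_\kappa\nu_i$ and $M=\{i\mid E\cap J_i\in\nu_i\}$. The given ultrafilter contains $\coprod_{i\in M}J_i$ and $E\cup\coprod_{i\notin M}J_i$, hence also $E$.
\end{proof}

\subsection{Ultraconvergence spaces}
An \emph{ultraconvergence space} $X$ \cite{GMT25,Saa25}, or simply a \emph{space}, has a class of points and, for each point $x$ and each ultrafamily $\fry$ of points, a set $X(x,\fry)$ of \emph{arrows} $x\uto\fry$. It comes with
\begin{itemize}
\item identities $1_x:x\uto(x)_1$;
\item a \emph{reindexing} $r[h]:x\uto(y_{h(k)})_\kappa$ for each $r:x\uto(y_i)_\mu$ and $h:\kappa\to\mu$;
\item a \emph{composite} $(s_i)_\mu\cdot r:x\uto\sum_\mu\fry_i$ for each $r:x\uto(y_i)_\mu$ and each $\mu$-family of arrows $s_i:y_i\uto\fry_i$.
\end{itemize}
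Reindexing is functorial, composition is associative and unital, and
\begin{equation}\label{Nat}
(s_{h(k)}[p_k])_\kappa\cdot r[h]=((s_i)_\mu\cdot r)[h\otimes p].
\end{equation}
We suppress the canonical isomorphisms between iterated sums, and often shorten $(s_i)_\mu\cdot r$ to $(s_i)\cdot r$ or $s\cdot r$. The arrows $x\uto(y)_1$ are the morphisms $x\to y$ of the \emph{underlying category} $X_0$.

The \emph{diagonal} $\delta^\tau:x\uto(x)_\tau$ is the reindexing of $1_x$ along $\tau\to1$. For arrows $r_t$ with a common source we put $\tup{r_t}_\tau=(r_t)_\tau\cdot\delta^\tau$. From \eqref{Nat} we get
\begin{equation}\label{Diag}
(\delta^{\nu_i})_\mu\cdot r=r[\pi],\qquad
\tup{r[h_t]}_\tau=r[h],\qquad
\tup{\tup{r_{tk}}_{\kappa_t}}_\tau=\tup{r_{tk}}_{\sum_\tau\kappa_t},
\end{equation}
where $h(t,k)=h_t(k)$. In particular, $\delta^\tau\cdot f=\tup{f}_\tau$ is the reindexing of a morphism $f$ along $\tau\to1$.

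A \emph{continuous map} sends points to points and arrows to arrows, and preserves identities, reindexing and composition. A \emph{transformation} $\alpha:F\to G$ between continuous maps $A\to X$ consists of morphisms $\alpha_a:Fa\to Ga$ with $(\alpha_{a_i})\cdot Fr=Gr\cdot\alpha_a$ for all $r:a\uto(a_i)_\mu$. We obtain a category $[A,X]$. A \emph{subspace} consists of a class of points with all arrows between them. It is \emph{open} if each arrow with source in the subspace has its target in the subspace.

\begin{definition}[\cite{SY26}]
A space $X$ is \emph{taut} if the following holds for each $h:\kappa\to\mu$. Whenever $r:x\uto(y_{h(k)})_\kappa$ satisfies $r[p]=r[q]$ for all $p,q:\lambda\to\kappa$ with $hp=hq$, there is exactly one $r':x\uto(y_i)_\mu$ with $r'[h]=r$.
\end{definition}

In a taut space reindexing is injective. So an equation between parallel arrows may be checked after any reindexing, and we use this constantly.

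Two arrows $r$ and $r'$ have the same \emph{type} if $r[p]=r'[q]$ for some $p$ and $q$. By Lemma \ref{UF}(1) this is an equivalence relation. We call a space \emph{small} if it has only a set of points and only a set of types of arrows.

\begin{examples}\label{Ex}
The following spaces are taut (see \cite{GMT25,SY26} and Lemma \ref{Glue} below).
\begin{enumerate}
\item A topological space, with one arrow $x\uto(y_i)_\mu$ if $(y_i)_\mu$ converges to $x$, and none otherwise. Each arrow is, in a unique way, a reindexing of an arrow whose target is an ultrafilter on the space itself. Hence this space is small.
\item For a category $\J$, the space $\Alex\J$ whose points are the objects of $\J$ and whose arrows $x\uto(y_i)_\mu$ are the $\mu$-families of morphisms $x\to y_i$. It is small if $\J$ is. Continuous maps $\Alex\J\to X$ are the same as functors $F:\J\to X_0$, via $(f_i)_\mu\mapsto\tup{Ff_i}_\mu$. For an ordered set we get the topology of all up-sets.
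\item For a Grothendieck topos $\E$, the space $\pt\E$ of its points. An arrow $x\uto(y_i)_\mu$ is a natural transformation $x^*\to\prod_\mu y_i^*$.
\end{enumerate}
\end{examples}

\subsection{Weights}
A \emph{weight} $W$ on a space $S$ is a space $S^W=S\sqcup\{*\}$ which contains $S$ as an open subspace, and in which $\delta^\mu$ is the only arrow $*\uto(*)_\mu$. The \emph{elements} of $W$ are the arrows $w:*\uto\fra_w$ with target $\fra_w$ in $S$, and $W$ is \emph{small} if they have only a set of types. Weights play the role of the presheaves of \cite{Hof11}.

A \emph{$W$-cone} over a continuous map $F:S\to X$, with vertex $x$, is a continuous extension of $F$ to $S^W$ which sends $*$ to $x$. Equivalently, it is a family of arrows $\varphi(w):x\uto F\fra_w$ with
\begin{equation}\label{Cone}
\varphi(w[h])=\varphi(w)[h],\qquad\varphi(s\cdot w)=Fs\cdot\varphi(w),\qquad\varphi\tup{w_t}_\tau=\tup{\varphi(w_t)}_\tau.
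\end{equation}
A morphism of cones is a morphism between the vertices which commutes with these arrows.

\begin{example}\label{FilterCone}
Let $\frF$ be a filter on a discrete space $G$, and give $*$ the neighbourhoods $\{*\}\cup A$ with $A\in\frF$. A cone over a family $(y_g)_{g\in G}$ for this weight is called an \emph{$\frF$-cone} (compare \cite{ST26}). It consists of arrows $t_\kappa:x\uto(y_g)_\kappa$, one for each ultrafilter $\kappa\supseteq\frF$, such that
\begin{equation}\label{FCone}
\tup{t_{\kappa_l}}_\lambda=t_\kappa[m].
\end{equation}
Here $m(l,g)=g$, and $\kappa$ is the image of $\sum_\lambda\kappa_l$ under $m$. If $\frF$ is an ultrafilter, then by \eqref{Diag} an $\frF$-cone is just an arrow $x\uto(y_g)_\frF$.
\end{example}

Although \eqref{Cone} is a proper class of conditions, small weights have small presentations.

\begin{lemma}\label{Pres}
Let $W$ be a small weight on a small space $S$. There are a set $G$ of elements of $W$ meeting every type, and a set $R$ of identities valid in $W$, each of one of the forms
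\[
g[p]=g'[q],\qquad g'=s\cdot g,\qquad g'=\tup{g_l}_\lambda\qquad(g,g',g_l\in G),
\]
with the following property. For each continuous $F:S\to X$ with $X$ taut, restriction to $G$ is a bijection from the $W$-cones with vertex $x$ to the families $t_g:x\uto F\fra_g$ which satisfy the corresponding identities $t_g[p]=t_{g'}[q]$, $t_{g'}=Fs\cdot t_g$ and $t_{g'}=\tup{t_{g_l}}_\lambda$.
\end{lemma}
\begin{proof}
First let $G$ be any set of elements meeting every type. The equation $t_g[p]=t_{g'}[q]$ depends only on $g$, $g'$ and the image ultrafilter of $(p,q)$. So a set of valid identities of the first form implies all of them.

Suppose that $(t_g)$ satisfies these. Given an element $w$, choose $w[p]=g[q]$. If $pu=pv$, then $g[qu]=g[qv]$, hence $t_g[q][u]=t_g[q][v]$. By tautness there is a unique $\varphi(w)$ with $\varphi(w)[p]=t_g[q]$. If also $w[p']=g'[q']$, choose $u,v$ with $pu=p'v$. Then $g[qu]=g'[q'v]$, and therefore $\varphi(w)[p']=t_{g'}[q']$. It follows that $\varphi$ is the unique extension of $(t_g)$ which preserves reindexing.

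Now fix sets $G_0$ and $\Gamma$ meeting all types of elements of $W$ and of arrows of $S$ respectively, and let $\varphi$ preserve reindexing. By \eqref{Nat}, the second equation of \eqref{Cone} holds for $((s_i),w)$ if and only if it holds for $((s_{h(k)}[p_k]),w[h])$. So it suffices to impose it when $w=g[q]$ with $g\in G_0$, and all $s_i$ lie in $\Gamma$. Passing to the image under $i\mapsto(q(i),s_i)$, we may also assume that the index set is the product of $\Gamma$ with the index set of $g$, and that $q$ and $s$ are the projections. This leaves a set of instances. In the same way, it suffices to impose the third equation when $\tau$ is an ultrafilter on $G_0$ and $w_t=t$. Let $G$ consist of $G_0$ and of all elements occurring in these instances, and apply the first part.
\end{proof}

\subsection{Precontinuous categories}
Let $\C$ be a complete category with filtered colimits. The category $\Ind\C$ of filtered colimits of representable presheaves is closed under limits and filtered colimits of presheaves, and the Yoneda embedding has a left adjoint $Q:\Ind\C\to\C$. The category $\C$ is \emph{precontinuous} if $Q$ preserves limits \cite{ALR03}. Equivalently, filtered colimits commute with finite limits, and
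\[
\textstyle\colim_{d\in\prod_iD_i}\prod_ix_{i,d_i}\cong\prod_i\colim_{d\in D_i}x_{i,d}
\]
for each family of filtered diagrams. Locally finitely presentable categories are examples, and the precontinuous ordered sets are the continuous lattices.

For a filter $\frF$ on a set $G$, the \emph{reduced product} of objects $y_g$ is
\[
\textstyle\prod_\frF y_g=\colim_{A\in\frF}\prod_{g\in A}y_g,
\]
with colimit injections $\iota_A$. There are canonical morphisms $c_h:\prod_\mu y_i\to\prod_\kappa y_{h(k)}$ for $h:\kappa\to\mu$, and
\[
\textstyle\Phi:\prod_{\sum_\mu\nu_i}y_{ij}\to\prod_\mu\prod_{\nu_i}y_{ij}.
\]

\begin{lemma}\label{Glue}
Let $\C$ be precontinuous.
\begin{enumerate}
\item The morphisms $\Phi$ are invertible, and $\C$ is a space with
\[
\textstyle\C(x,(y_i)_\mu)=\C(x,\prod_\mu y_i),\qquad r[h]=c_h\,r,\qquad(s_i)\cdot r=\Phi^{-1}\,(\prod_\mu s_i)\,r.
\]
\item This space is taut.
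\item The canonical morphisms $\prod_\frF y_g\to\prod_\kappa y_g$ form a terminal $\frF$-cone.
\end{enumerate}
\end{lemma}
\begin{proof}
Once $\Phi$ is invertible, the axioms of a space reduce to naturality and associativity identities for $c_h$ and $\Phi$. These hold because they hold after composition with each $\iota_A$.

Every other claim says that a certain small diagram, built from a family of objects by products and filtered colimits, is a limit diagram. Indeed, in the definition of tautness it suffices to consider ultrafilters $\lambda$ on the square of the index set of $\kappa$. In \eqref{FCone} it suffices to consider ultrafilters $\lambda$ on the set $K$ of all ultrafilters containing $\frF$. If such a claim holds in $\SET$, then it holds for presheaves, hence in $\Ind\C$, and we apply $Q$. So we may assume $\C=\SET$ and $x=1$.

Then $\Phi$ is clearly bijective and $c_h$ is injective. Let $(r_k)_\kappa$ satisfy the hypothesis in the definition of tautness. Every ultrafilter containing the sets $A\times_IA$, for $A\in\kappa$, contains $\{(k,k')\mid r_k=r_{k'}\}$. Hence this set contains some $A\times_IA$, and $(r_k)$ descends to $h(A)\in\mu$. This proves (2).

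For (3) we argue as in \cite[Section 3.4]{Lur18}. The set $K$ is closed in the Stone--\v{C}ech compactification of $G$. Let $(t_\kappa)$ be an $\frF$-cone, let $\kappa\in K$, and represent $t_\kappa$ by $p\in\prod_{g\in A}y_g$. By \eqref{FCone}, the set of those $\kappa'\in K$ for which $A\in\kappa'$ and $p$ represents $t_{\kappa'}$ belongs to every ultrafilter on $K$ converging to $\kappa$. So it is a neighbourhood of $\kappa$. By compactness, finitely many such representatives, restricted to disjoint subsets of $G$, glue to an element of $\prod_\frF y_g$ which induces every $t_\kappa$. It is unique since $\frF=\bigcap K$.
\end{proof}

We always regard a precontinuous category as a space in this way. The identity of $\prod_\mu y_i$ gives an arrow $\eps:\prod_\mu y_i\uto(y_i)_\mu$ with $\eps\cdot\iota_A=\tup{\pr_i}_\mu$.

\begin{lemma}\label{Rigid}
Let $\C$ be precontinuous, and let $Y$ be a space for which all presheaves $Y(-,\fry)$ on $Y_0$ are representable. Every functor $F:\C\to Y_0$ preserving filtered colimits underlies a unique continuous map. Every natural transformation between two such functors is a transformation of continuous maps.
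\end{lemma}
\begin{proof}
By hypothesis, arrows out of $F\prod_\mu y_i$ correspond to compatible families of arrows out of the objects $F\prod_{i\in A}y_i$. We are therefore forced to define $F\eps$ by $F\eps\cdot F\iota_A=\tup{F\pr_i}_\mu$, and to put $F(\eps\cdot f)=F\eps\cdot Ff$. Reindexing and composition in $\C$ are determined by the identities
\[
\textstyle\eps[h]=\eps\cdot c_h,\qquad(f_i)\cdot\eps=\eps\cdot\prod_\mu f_i,\qquad(\eps_i)\cdot\eps\cdot\Phi=\eps.
\]
They remain true when $F$ is applied to each factor. Indeed, after composition with $F\iota_A$ both sides become $\tup{F\pr_{h(k)}}$, $\tup{F(f_i\pr_i)}$ and $\tup{F\pr_{ij}}$ respectively. Likewise, for a natural transformation $\alpha:F\to G$, the arrows $(\alpha_{y_i})\cdot F\eps$ and $G\eps\cdot\alpha$ agree after composition with each $F\iota_A$.
\end{proof}

\section{Complete ultraconvergence spaces}

\subsection{Injective and complete spaces}
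Our spaces may be large, so we need a size condition on embeddings. A subspace $A\subseteq B$ is \emph{admissible} if $A$ has a small open subspace $S$ with the following property: for each $b\in B\setminus A$, the arrows from $b$ to ultrafamilies in $A$ have their targets in $S$, and have only a set of types. Every subspace of a small space is admissible. A space $X$ is \emph{injective} if, for each admissible $A\subseteq B$, every continuous map $A\to X$ extends to $B$. It is enough to find an extension up to isomorphism, since one can transport it along the isomorphism. In particular, a retract (up to isomorphism) of an injective space is injective.

As in \cite{Hof11}, the universal property of a weighted limit has to refer to ultrafamilies of weights. Let $F:S\to X$ be continuous and let $(W_i)_\mu$ be an ultrafamily of weights on $S$. A \emph{probe} $(h,w)$ consists of a morphism $h:\kappa\to\mu$ and a $\kappa$-family of elements $w_k$ of $W_{h(k)}$. A \emph{$(W_i)_\mu$-cone} over $F$ with vertex $x$ assigns to each probe an arrow $\psi(h,w):x\uto\sum_\kappa F\fra_{w_k}$, subject to
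\begin{align}
\psi(hu,(w_{u(l)}[p_l]))&=\psi(h,w)[u\otimes p],\tag{C1}\\
\psi(h,(s_k\cdot w_k))&=Fs\cdot\psi(h,w),\tag{C2}\\
\psi(h,(\tup{w_{kl}}_{\lambda_k})_\kappa)&=\psi(h\pi,(w_{kl})_{\sum_\kappa\lambda_k}),\tag{C3}\\
\tup{\psi(h_t,(w_{tk})_{\kappa_t})}_\tau&=\psi(h,(w_{tk})_{\sum_\tau\kappa_t}),\quad\text{where }h(t,k)=h_t(k).\tag{C4}
\end{align}
Suppose that $\varphi_i$ is a $W_i$-cone with vertex $x_i$. By \eqref{Nat}, \eqref{Diag} and \eqref{Cone}, each arrow $r:x\uto(x_i)_\mu$ induces a $(W_i)_\mu$-cone
\begin{equation}\label{Induced}
(h,w)\mapsto(\varphi_{h(k)}(w_k))_\kappa\cdot r[h].
\end{equation}

\begin{definition}
A space $X$ is \emph{complete} if the following holds for each continuous $F:S\to X$ with $S$ small. Every small weight $W$ on $S$ has a cone $\varphi_W$ over $F$, with vertex denoted $\{W,F\}$, such that \eqref{Induced} is a bijection from $X(x,(\{W_i,F\})_\mu)$ to the $(W_i)_\mu$-cones with vertex $x$, for all $x$ and all ultrafamilies $(W_i)_\mu$ of small weights.
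\end{definition}

For $\mu=1$, condition (C4) gives $\psi(h,w)=\tup{\psi(w_k)}_\kappa$, and the other conditions become \eqref{Cone}. Hence $\varphi_W$ is in particular a terminal $W$-cone.

\begin{theorem}\label{Main}
For a taut ultraconvergence space $X$, the following conditions are equivalent.
\begin{eqcond}
\item $X$ is injective.
\item For each subspace $A$ of a topological space $B$, the restriction functor $[B,X]\to[A,X]$ has a fully faithful right adjoint.
\item $X$ is complete.
\item The category $X_0$ is precontinuous, and the identity functor is an isomorphism between $X$ and the space associated with $X_0$ in Lemma \ref{Glue}.
\end{eqcond}
\end{theorem}

We show in Subsection \ref{SecKan} that (iii) implies (i) and (ii), in Subsection \ref{SecCompl} that (iv) implies (iii), and in Subsection \ref{SecInj} that each of (i) and (ii) implies (iv).

\subsection{Kan extension}\label{SecKan}
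In the next proposition, $A$ and $B$ need not be taut.

\begin{proposition}\label{Kan}
Let $X$ be taut and complete, and let $A\subseteq B$ be admissible. Then every continuous $F:A\to X$ extends to $B$. If $A$ is small, then $[B,X]\to[A,X]$ has a fully faithful right adjoint.
\end{proposition}
\begin{proof}
Let $S\subseteq A$ witness admissibility. For $b\in B\setminus A$, the diagonals of $b$ and the arrows from $b$ into $S$ form a small weight $W_b$ on $S$. We define an extension $G$ of $F$. For $b\notin A$ we put $Gb=\{W_b,F|_S\}$, and $Gw=\varphi_{W_b}(w)$ for the elements $w$ of $W_b$. Then $G$ is defined on all arrows with target in $A$.

Any other arrow has the form $r:b\uto(b_i)_\mu$ with all $b_i\notin A$. The assignment $(h,w)\mapsto G(w\cdot r[h])$ is a $(W_{b_i})_\mu$-cone, because $G$ satisfies \eqref{Cone} on the arrows from $b$ into $S$. So there is a unique arrow $Gr$ with
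\begin{equation}\label{Ext}
(Gw_k)\cdot(Gr)[h]=G(w\cdot r[h])\qquad\text{for all probes }(h,w).
\end{equation}
By uniqueness, $G$ preserves identities and reindexing.

Consider a composite $s\cdot r$, with $r$ indexed by $\mu$ and $s_i$ by $\nu_i$. Suppose first that its target lies in $A$. If $r$ has its target in $A$, then $G(s\cdot r)=Gs\cdot Gr$ holds by continuity of $F$ or by \eqref{Cone}. Otherwise it is \eqref{Ext} for $h=1$.

If the target of $s\cdot r$ is not in $A$, we have to prove
\[
(Gw)\cdot(Gs\cdot Gr)[u]=G(w\cdot(s\cdot r)[u])
\]
for each probe $(u,w)$ with $u:\rho\to\sum_\mu\nu_i$. By Lemma \ref{UF}(2) and tautness of $X$, we may assume that $u$ is the projection $\tau\otimes\sum_\mu\nu_i\to\sum_\mu\nu_i$. This equals $\pi'\otimes1$ for $\pi':\tau\otimes\mu\to\mu$. Using \eqref{Nat}, and then twice the case already proved, we see that the left hand side is
\[
\bigl((Gw_{tij})_{\nu_i}\cdot Gs_i\bigr)_{\tau\otimes\mu}\cdot G(r[\pi'])
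=G\bigl(((w_{tij})_{\nu_i}\cdot s_i)_{\tau\otimes\mu}\cdot r[\pi']\bigr),
\]
which is the right hand side. Hence $G$ is continuous.

Now let $H:B\to X$ be continuous and $\alpha:H|_A\to F$ a transformation. For $b\notin A$, the arrows $(\alpha)\cdot Hw$ form a $W_b$-cone. So there is a unique $\alpha_b:Hb\to Gb$ which makes $\alpha$ natural for all arrows with target in $A$. For any other arrow $r:b\uto(b_i)_\mu$ and any probe $(h,w)$,
\[
(Gw)\cdot((\alpha_{b_i})\cdot Hr)[h]=(\alpha)\cdot H(w\cdot r[h])=G(w\cdot r[h])\cdot\alpha_b=(Gw)\cdot(Gr\cdot\alpha_b)[h].
\]
Thus $\alpha$ extends uniquely to a transformation $H\to G$. This says that $F\mapsto G$ is right adjoint to restriction, with the identity as counit.
\end{proof}

\subsection{Precontinuous categories are complete spaces}\label{SecCompl}

\begin{proposition}\label{Compl}
Every precontinuous category $\C$ is complete as a space.
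\end{proposition}
\begin{proof}
We start with a consequence of Lemma \ref{Glue}. Let $\mu$ be an ultrafilter on $I$ and, for each $i$, let $(\fry_g)_{g\in G_i}$ be a set-indexed family of ultrafamilies in $\C$. Let $P_i$ be the product of the ultraproducts of the $\fry_g$, with its arrows $\eps_g:P_i\uto\fry_g$. Let $h:G=\coprod_iG_i\to I$ be the projection, and $\frF$ the filter generated by the sets $h^{-1}(M)$ with $M\in\mu$. Then $\prod_\mu P_i$ is a reduced product over $\frF$. By parts (1) and (3) of Lemma \ref{Glue},
\begin{equation}\label{Star}
t\mapsto\bigl(t_\kappa=(\eps_g)_\kappa\cdot t[h]\bigr)_{\kappa\supseteq\frF}
\end{equation}
is a bijection from the arrows $x\uto(P_i)_\mu$ to the families $t_\kappa:x\uto\sum_\kappa\fry_g$ with $\tup{t_{\kappa_l}}_\lambda=t_\kappa[m\otimes1]$, in the notation of \eqref{FCone}.

Let $F:S\to\C$ be continuous with $S$ small, and let $W$ be a small weight with a presentation $(G,R)$ as in Lemma \ref{Pres}. Let $P$ be the product of the ultraproducts of the $F\fra_g$, for $g\in G$. The two sides of an identity in $R$, evaluated at $t_g=\eps_g$, are parallel arrows with source $P$. Together they give two morphisms $P\rightrightarrows P'$, where $P'$ is a product of ultraproducts indexed by $R$. Let $\{W,F\}$ be their equaliser. By Lemma \ref{Pres} it is the vertex of a cone $\varphi_W$ whose value at $g\in G$ is the restriction of $\eps_g$.

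Now let $\psi$ be a $(W_i)_\mu$-cone with vertex $x$, and write $G_i$, $R_i$, $P_i$, $P'_i$ for the data belonging to $W_i$. By (C4) and (C1), the arrows $\psi(h,(g)_\kappa)$ lie in the image of \eqref{Star}. Using (C1) once more, we get a unique $t:x\uto(P_i)_\mu$ with
\begin{equation}\label{Gen}
(\eps_{g_k})\cdot t[h]=\psi(h,(g_k))
\end{equation}
for all probes with $g_k\in G_{h(k)}$.

We claim that $t$ equalises the two families of morphisms $P_i\rightrightarrows P'_i$. By injectivity of \eqref{Star}, applied to the sets $R_i$, it suffices to test this on each ultrafilter $\kappa$ on $\coprod_iR_i$ whose projection $h$ has image $\mu$. Almost all identities have the same one of the three forms. By \eqref{Gen}, \eqref{Nat} and \eqref{Diag}, the equation to be proved is then
\begin{align*}
\psi(h,(g_k))[1\otimes p]&=\psi(h,(g'_k))[1\otimes q]&&\text{where }g_k[p_k]=g'_k[q_k],\text{ or}\\
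\psi(h,(g'_k))&=Fs\cdot\psi(h,(g_k))&&\text{where }g'_k=s_k\cdot g_k,\text{ or}\\
\psi(h,(g'_k))&=\psi(h\pi,(g_{kl}))&&\text{where }g'_k=\tup{g_{kl}}_{\lambda_k}.
\end{align*}
These follow from (C1), (C2) and (C3) respectively.

The functor $\prod_\mu$ preserves equalisers, so $t$ factors through a unique $r:x\uto(\{W_i,F\})_\mu$. The cone induced by $r$ agrees with $\psi$ on the probes in \eqref{Gen}, and $r$ is the only arrow with this property. For an arbitrary probe $(h,w)$, choose $w_k[p_k]=g_k[q_k]$ with $g_k\in G_{h(k)}$. By (C1) the two cones agree at $(h,w)$ after reindexing along $1\otimes p$, hence they agree there.
\end{proof}

\subsection{Injective spaces are precontinuous categories}\label{SecInj}
In this subsection $X$ is a taut space which satisfies (i) or (ii) of Theorem \ref{Main}. In both cases, continuous maps into $X$ extend along embeddings of topological spaces. Apart from this, we use the hypothesis only in the next lemma. Its proof ends with Par\'e's device of splitting an idempotent (see \cite[Section IV.1, Exercise 4]{Mac98}).

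\begin{lemma}\label{Terminal}
Let $W$ be a weight on $S$ such that $S^W$ is a topological space. Then every continuous $F:S\to X$ has a terminal $W$-cone.
\end{lemma}
\begin{proof}
Under (ii), take the right Kan extension of $F$ along $S\subseteq S^W$. Now assume (i). Applying $\Alex$ to the inclusion of the generic idempotent into the generic split idempotent, we see that idempotents split in $X_0$. Hence they split in the category $\K$ of $W$-cones over $F$.

For a category $\J$, let $S^W[\J]$ be obtained from $S^W$ by replacing $*$ with $\Alex\J$. Precisely, it has $S$ as an open subspace with complement $\Alex\J$. The arrows from an object of $\J$ into $S$ are the elements of $W$, and composites with target in $S$ are computed after collapsing $\Alex\J$ to $*$. The axioms of a taut space are inherited from $S^W$ and $\Alex\J$.

There is a tautological continuous map $S^W[\K]\to X$. It extends $F$, sends a cone $\varphi$ to its vertex, and sends the arrow $w$ out of $\varphi$ to $\varphi(w)$. Let $\K^+$ be $\K$ with a new terminal object. Then $S^W[\K]\subseteq S^W[\K^+]$ is admissible. An extension of the tautological map provides a cone $\varphi_0$ and morphisms of cones $\alpha_\varphi:\varphi\to\varphi_0$ with $\alpha_{\varphi'}f=\alpha_\varphi$ for all $f:\varphi\to\varphi'$. In particular $\alpha_{\varphi_0}$ is idempotent. Write $\alpha_{\varphi_0}=sp$ with $ps=1_{\varphi_1}$. Every $f:\varphi\to\varphi_1$ satisfies $sf=\alpha_{\varphi_0}sf=\alpha_\varphi$. So $p\alpha_\varphi$ is the only morphism $\varphi\to\varphi_1$, and $\varphi_1$ is terminal.
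\end{proof}

Taking for $S^W$ an ordered set with least element $*$, we find that $X_0$ has products and pullbacks, so it is complete. Taking the weight of Example \ref{FilterCone} for an ultrafilter $\mu$ on $I$, we find that $X(-,(y_i)_\mu)$ is represented by a universal arrow
\[
\eps:U_\mu y\uto(y_i)_\mu.
\]
This defines a functor $U_\mu:X_0^I\to X_0$. (For coherent toposes, Di Liberti \cite{DiL22} obtains ultraproducts from Kan injectivity in a related way.) To understand $U_\mu$ we solve two extension problems, one for existence and one for uniqueness.

\begin{lemma}\label{Exist}
Let $P$ be an ordered set, $y:P\to X_0$ a functor and $(V_i)_\mu$ an ultrafamily of up-sets of $P$. Let the neighbourhoods of $*$ in $P\sqcup\{*\}$ be generated by the sets $\{*\}\cup\bigcup_{i\in M}V_i$ with $M\in\mu$, and let $\varphi$ be a cone over $y$ for this weight, with vertex $x$. Then there are ordinary cones $(\gamma_{i,p}:z_i\to y_p)_{p\in V_i}$ and an arrow $r:x\uto(z_i)_\mu$ such that
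\[
(\gamma_{h(k),p_k})\cdot r[h]=\varphi(*\uto(p_k)_\kappa)
\]
for all $h:\kappa\to\mu$ and $p_k\in V_{h(k)}$.
\end{lemma}
\begin{proof}
Call $O\subseteq P\sqcup I\sqcup\{*\}$ open if $O\cap P$ is an up-set, $i\in O$ implies $V_i\subseteq O$, and $*\in O$ implies $O\cap I\in\mu$. This space contains $P\sqcup\{*\}$ as a subspace. Extend $\varphi$ to it, and let $z_i$, $\gamma_{i,p}$ and $r$ be the images of $i$, of $i\to p$ and of $*\uto(i)_\mu$.
\end{proof}

A family of arrows $\eps_g:u\uto\fry_g$ is \emph{jointly monic} if any two morphisms $f,f':z\to u$ with $\eps_g\cdot f=\eps_g\cdot f'$ for all $g$ are equal.

\begin{lemma}\label{Unique}
For each $i\in I$, let $(\eps_g:u_i\uto\fry_g)_{g\in G_i}$ be a set-indexed jointly monic family. Suppose that $r,r':x\uto(u_i)_\mu$ satisfy $(\eps_{g_k})\cdot r[h]=(\eps_{g_k})\cdot r'[h]$ for all $h:\kappa\to\mu$ and $g_k\in G_{h(k)}$. Then $r=r'$.
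\end{lemma}
\begin{proof}
Write $\fry_g=(y_j)_{\nu_g}$ with $\nu_g$ an ultrafilter on $J_g$. Put $G=\coprod_iG_i$ and $J=\coprod_gJ_g$. Call a subset $O$ of $T=\{*\}\sqcup I\sqcup J$ open if $*\in O$ implies $O\cap I\in\mu$, and $i\in O$ implies $O\cap J_g\in\nu_g$ for all $g\in G_i$. By Lemma \ref{UF}(3), the non-trivial convergences of ultrafilters on $T$ are
\[
\textstyle *\uto\mu,\qquad i\uto\sum_\kappa\nu_g\quad(\kappa\text{ on }G_i),\qquad *\uto\sum_\kappa\nu_g\quad(\kappa\text{ on }G,\text{ with projection }h:\kappa\to\mu).
\]
Send $*$, $i$, $j$ to $x$, $u_i$, $y_j$. Send the three kinds of arrows to $r$, $\tup{\eps_g}_\kappa$ and $(\eps_g)_\kappa\cdot r[h]$, and extend by reindexing. This defines a continuous map $F_r:T\to X$. Indeed, up to reindexing the composites to be checked are
\begin{align*}
\tup{r[h_t]}&=r[h],&\tup{\tup{\eps_{g_{tk}}}}&=\tup{\eps_{g_{tk}}},\\
\tup{(\eps_{g_{tk}})\cdot r[h_t]}&=(\eps_{g_{tk}})\cdot r[h],&(\tup{\eps_{g_{kl}}})\cdot r[h]&=(\eps_{g_{kl}})\cdot r[h\pi],
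\end{align*}
and these hold by \eqref{Diag} and associativity. In the same way we get $F_{r'}$.

Now call a subset $O$ of $B=\{*\}\sqcup(I\times\{0,1,2\})\sqcup J$ open if
\begin{itemize}
\item $*\in O$ implies $(i,2)\in O$ for almost all $i$;
\item $(i,2)\in O$ implies $(i,0),(i,1)\in O$;
\item each of $(i,0)\in O$ and $(i,1)\in O$ implies $O\cap J_g\in\nu_g$ for all $g\in G_i$.
\end{itemize}
Let $A$ be the subspace obtained by removing $I\times\{2\}$. It is the union of two copies of $T$ which meet in $\{*\}\sqcup J$, and there $F_r$ and $F_{r'}$ agree by hypothesis. There is no arrow from $(i,0)$ into $I\times\{1\}$, nor from $(i,1)$ into $I\times\{0\}$. Hence each arrow of $A$, and each composable pair, lies in one of the two copies. So $F_r$ and $F_{r'}$ glue to a continuous map $A\to X$.

An extension to $B$ yields $q:x\uto(z_i)_\mu$ and $f_i,f'_i:z_i\to u_i$. Parallel arrows of $B$ are equal, so
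\[
r=(f_i)\cdot q,\qquad r'=(f'_i)\cdot q,\qquad\eps_g\cdot f_i=\eps_g\cdot f'_i\quad(g\in G_i).
\]
Therefore $f_i=f'_i$ and $r=r'$.
\end{proof}

\begin{corollary}\label{Lex}
Each functor $U_\mu$ preserves finite limits.
\end{corollary}
\begin{proof}
There is an arrow from any point to the constant $\mu$-family at the terminal object. It is unique by Lemma \ref{Unique} with $G_i=\varnothing$.

Let $u_i$ be the pullback of $f_i:a_i\to c_i$ and $f'_i:b_i\to c_i$. Let $\alpha:x\uto(a_i)_\mu$ and $\beta:x\uto(b_i)_\mu$ satisfy $(f_i)\cdot\alpha=(f'_i)\cdot\beta$. Apply Lemma \ref{Exist} to the disjoint union $P$ of three-element cospans $V_i$, and to the cone formed by the reindexings of $\alpha$, $\beta$ and $(f_i)\cdot\alpha$. Each of the resulting cones $\gamma_i$ factors through $u_i$. So we obtain an arrow $x\uto(u_i)_\mu$ which induces $\alpha$ and $\beta$, and it is unique by Lemma \ref{Unique}.
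\end{proof}

So far we have only constructed limits. Colimits come from tautness, through the following equational criterion. It is related to \cite[Proposition 5.3.4]{Lur18} and to the retractions of \cite{SY26}.

\begin{lemma}\label{Split}
Let $Y$ be a taut space, $(x_{dd'}:x_d\to x_{d'})$ a diagram in $Y_0$ over a directed set $D$, and $\theta$ a final ultrafilter on $D$. Let $\iota_d:x_d\to L$ be a cocone, and suppose that some $e:L\uto(x_d)_\theta$ satisfies
\begin{equation}\label{SplitEq}
e\cdot\iota_d=\tup{x_{dd'}}_\theta\quad(d\in D)\qquad\text{and}\qquad(\iota_d)\cdot e=\delta^\theta.
\end{equation}
Then $(\iota_d)$ is a colimit in $Y_0$.
\end{lemma}
\begin{proof}
Let $f_d:x_d\to z$ be a cocone and put $r=(f_d)\cdot e:L\uto(z)_\theta$. The first equation gives $r\cdot\iota_d=\delta^\theta\cdot f_d$. For the projections $\pi,\pi':\theta\otimes\theta\to\theta$ we get
\[
r[\pi']=(r)_\theta\cdot\delta^\theta=(r\cdot\iota_d)\cdot e=(\delta^\theta\cdot f_d)\cdot e=r[\pi].
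\]
Let $p:\lambda\to\theta$ be arbitrary. Reindexing along $p\otimes1$ gives $r[p][\pi]=r[\pi']$ over $\lambda\otimes\theta$, so $r[p]$ does not depend on $p$. By tautness along $\theta\to1$ we have $r=\delta^\theta\cdot f$ for a unique $f:L\to z$, and then $f\iota_d=f_d$. If also $f'\iota_d=f_d$ for all $d$, then $\delta^\theta\cdot f'=(f'\iota_d)\cdot e=r$, hence $f'=f$.
\end{proof}

\begin{proposition}\label{Filtered}
Every directed diagram in $X_0$ has a cocone satisfying \eqref{SplitEq}. The category $X_0$ has filtered colimits, and they commute with finite limits.
\end{proposition}
\begin{proof}
Let $x:D\to X_0$ be directed, $\theta$ final, and $u=U_\theta x$. Define a cocone $a_d:x_d\to u$ by $\eps\cdot a_d=\tup{x_{dd'}}_\theta$. The arrows $\delta^\theta$ and $(a_d)\cdot\eps$ from $u$ to $(u)_\theta$ correspond to two morphisms $u\rightrightarrows U_\theta(u)$. Let $n:L\to u$ be their equaliser. Since
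\[
(a_{d'})\cdot\eps\cdot a_d=\tup{a_{d'}x_{dd'}}_\theta=\delta^\theta\cdot a_d,
\]
we have $a_d=n\iota_d$ for a cocone $\iota_d$. The arrow $e=\eps\cdot n$ satisfies the first equation of \eqref{SplitEq}. Moreover,
\[
(n)\cdot(\iota_d)\cdot e=(a_d)\cdot\eps\cdot n=\delta^\theta\cdot n=(n)\cdot\delta^\theta,
\]
and $n$ is monic, so Lemma \ref{Unique} gives the second equation.

By Lemma \ref{Split}, $L$ is the colimit of $x$. The construction is natural in $x$. It exhibits $\colim:X_0^D\to X_0$ as the equaliser of two natural transformations between functors which, by Corollary \ref{Lex}, preserve finite limits. Hence $\colim$ preserves finite limits.
\end{proof}

\begin{proposition}\label{Reduced}
Let $\frF$ be a filter on $G$ and $(y_g)_{g\in G}$ a family of points of $X$. The reduced product $\prod_\frF y_g$ in $X_0$ is the vertex of a terminal $\frF$-cone $(\eps_\kappa)$ with $\eps_\kappa\cdot\iota_A=\tup{\pr_g}_\kappa$.
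\end{proposition}
\begin{proof}
By Lemma \ref{Terminal} there is a terminal $\frF$-cone $(\eps_\kappa)$, with vertex $v$ say. For $A\in\frF$ put $z_A=\prod_{g\in A}y_g$. The arrows $\tup{\pr_g}_\kappa$ form an $\frF$-cone with vertex $z_A$, and so define a cocone $\iota_A:z_A\to v$. We verify \eqref{SplitEq} for a final ultrafilter $\theta$ on $\frF$, ordered by reverse inclusion.

Apply Lemma \ref{Exist} to the discrete set $P=G$, the family $V_A=A$ and the cone $(\eps_\kappa)$, and factor the resulting cones through the products $z_A$. We obtain $e:v\uto(z_A)_\theta$ such that
\begin{equation}\label{Proj}
(\pr_{m(l)})_\lambda\cdot e[h]=\eps_\kappa[m]
\end{equation}
whenever $h:\lambda\to\theta$ and $m(l)\in h(l)$; here $\kappa$ is the image of $\lambda$ under $m$.

Composing \eqref{Proj} with $\iota_A$ gives $(\pr_{m(l)})\cdot(e\cdot\iota_A)[h]=\tup{\pr_{m(l)}}_\lambda$. The same equation holds with $\tup{z_A\to z_{A'}}_\theta$ in place of $e\cdot\iota_A$. Product projections are jointly monic, so Lemma \ref{Unique} gives the first equation of \eqref{SplitEq}.

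For the second one we use the jointly monic family $(\eps_\kappa)$. Let $h:\lambda\to\theta$ and $\kappa_l\supseteq\frF$, and let $m$ and $\kappa$ be as in \eqref{FCone}. By \eqref{Proj} and \eqref{FCone},
\[
(\eps_{\kappa_l})\cdot((\iota_A)\cdot e)[h]=(\tup{\pr_g}_{\kappa_l})\cdot e[h]=(\pr_g)_{\sum_\lambda\kappa_l}\cdot e[h\pi]=\eps_\kappa[m]=(\eps_{\kappa_l})\cdot\delta^\theta[h].
\]
Lemma \ref{Unique} yields $(\iota_A)\cdot e=\delta^\theta$. By Lemma \ref{Split}, $v=\colim_Az_A$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}]
We show that $Q:\Ind X_0\to X_0$ preserves limits. Every parallel pair in $\Ind X_0$ is a filtered colimit of parallel pairs in $X_0$ (see \cite[Section 6.1]{KS06}). So $Q$ preserves equalisers, by Proposition \ref{Filtered}.

For an ultrafamily $\fry$, let $[\fry]\in\Ind X_0$ be the ultraproduct of the corresponding representable presheaves. Given $\fry_i=(y_{ij})_{\nu_i}$ for $i\in I$, the presheaf $\prod_i[\fry_i]$ is the reduced product of representables over $\frF=\sum_I\nu_i$. So the comparison $Q\prod_i[\fry_i]\to\prod_iQ[\fry_i]$ is the canonical morphism
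\[
\textstyle\prod_\frF y_{ij}\to\prod_i\prod_{\nu_i}y_{ij}.
\]
By Proposition \ref{Reduced}, it represents the map sending an $\frF$-cone $t$ to $(t_{\nu_i})_{i\in I}$. This map is bijective: by Lemma \ref{UF}(3) and \eqref{Diag}, an inverse is given by $t_{\sum_\kappa\nu_i}=\tup{t_{\nu_i}}_\kappa$. Thus $Q$ preserves products of objects of the form $[\fry]$.

Next, let $(H_d)$ be a directed diagram of sets and $\theta$ a final ultrafilter. Then $\colim_dH_d$ is the equaliser of the two maps
\[
\textstyle\prod_\theta H_d\rightrightarrows\prod_{\theta\otimes\theta}H_{d'}
\]
which send $(\xi_d)$ to $(H_{dd'}\xi_d)_{(d,d')}$ and to $(\xi_{d'})_{(d,d')}$. Indeed, the colimit embeds into this equaliser; and if $(\xi_d)$ lies in the equaliser, then there is a $d$ with $\xi_{d'}=H_{dd'}\xi_d$ for almost all $d'$. Consequently, every object of $\Ind X_0$ is the equaliser of a pair $[\fry]\rightrightarrows[\fry']$. Since $Q$ preserves equalisers, it preserves all products. Hence $X_0$ is precontinuous.

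By Lemma \ref{Rigid}, the identity functor extends uniquely to a continuous map from the space $X_0$ to $X$. By Proposition \ref{Reduced} for $\frF=\mu$, it sends universal arrows to universal arrows. So it is bijective on arrows. This proves (iv), and together with Propositions \ref{Kan} and \ref{Compl} it proves the theorem.
\end{proof}

\begin{remarks}
Only taut spaces occur in the extension problems above, so it makes no difference whether injectivity is tested on all spaces or on the taut ones.

Tautness of $X$ cannot be dropped. On any complete lattice, allow exactly one arrow $x\uto(y_i)_\mu$ whenever $\mu$ is not principal, and use the order for principal $\mu$. Continuous maps into this space are just functors between the underlying categories, so the space is injective.

Finally, (i) has to involve some large spaces. The class of all ordinals, with lim-inf convergence, has the extension property for embeddings of small spaces, since a map from a small space lands in a complete chain. But it has no terminal object.
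\end{remarks}

\subsection{Injective spaces are algebras over $\CAT$}
By \cite{ALR03}, the precontinuous categories, the functors preserving limits and filtered colimits, and the natural transformations form, up to biequivalence, the 2-category of pseudoalgebras for a pseudomonad on $\CAT$. This pseudomonad first adds limits and then filtered colimits freely, just as the filter monad first adds meets and then directed joins.

\begin{theorem}\label{Monadic}
For taut injective spaces $X$ and $Y$, the category $[X,Y]$ is isomorphic to the category of functors $X_0\to Y_0$ preserving filtered colimits. Consequently, $X\mapsto X_0$ is a pseudomonadic 2-functor from the 2-category of taut injective spaces and limit-preserving continuous maps to $\CAT$.
\end{theorem}
\begin{proof}
A continuous map preserves the equations \eqref{SplitEq}. By Proposition \ref{Filtered} and Lemma \ref{Split}, it preserves filtered colimits. The first claim now follows from Theorem \ref{Main} and Lemma \ref{Rigid}, and the second one from the result just quoted.
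\end{proof}

Under a size condition we also obtain the analogue of Scott's description of injective spaces as retracts of powers of the Sierpi\'nski space. The argument for this last step is that of \cite{JJ82,ALR03}; we refer to \cite{AR94} for accessible categories.

\begin{corollary}\label{Retract}
Let $X$ be taut with $X_0$ accessible. Then $X$ is injective if and only if it is a retract of a locally finitely presentable category, and if and only if it is a retract of $\SET^\J$ for a small category $\J$.
\end{corollary}
\begin{proof}
Such retracts are injective by Theorem \ref{Main}. Conversely, let $X$ be injective. Then $X_0$ is complete, hence locally $\alpha$-presentable for some $\alpha$. Let $\D$ be a skeleton of its $\alpha$-presentable objects. The category $\Ind\D$ is locally finitely presentable, and the colimit functor $Q':\Ind\D\to X_0$ has a fully faithful right adjoint $N$. Products and equalisers in $\Ind\D$ are filtered colimits of products and equalisers of objects in the image of $N$. Since $X_0$ is precontinuous, $Q'$ preserves them. So $Q'$ has a left adjoint $H$, and $Q'H\cong1$ because $N$ is fully faithful.

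Furthermore, $\Ind\D$ is reflective and closed under filtered colimits in $\SET^{\D^\op}$. All functors involved preserve filtered colimits, and Theorem \ref{Monadic} applies.
\end{proof}

\subsection{Examples}

\begin{example}
Let $X$ be a topological T$_0$-space. Then $X_0$ is its specialisation order, and $\prod_\mu y_i=\bigvee_{A\in\mu}\bigwedge_{i\in A}y_i$. Condition (iv) of Theorem \ref{Main} says that $X$ is a continuous lattice with the Scott topology. We recover the characterisations of these spaces by Kan extensions \cite{Sco72,Esc98} and by weighted colimits \cite{Hof11}.
\end{example}

The next example has no counterpart in \cite{Hof11}. It is modelled on the space without enough sheaves given in \cite{SY26}.

\begin{example}\label{Circle}
\emph{There is a small taut space which has no faithful map to a taut injective space.} Let $Z$ have one point $o$. For every $\mu$, let the arrows $o\uto(o)_\mu$ be the complex numbers of modulus one, with trivial reindexing and with $(z_i)\cdot z=(\lim_\mu z_i)z$. This is a small taut space.

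Let $F:Z\to X$ be continuous with $X$ taut and injective, and let $z$ be a morphism of $Z_0$. Choose $z_n$ converging to $1$ with $z_n^n=z$, and a non-principal ultrafilter $\mu$ on the positive integers. Then $(Fz_n)\cdot\delta^\mu=\delta^\mu$. By Corollary \ref{Lex}, the arrow $\delta^\mu$ factors through $(E_n)_\mu$, where $E_n$ is the equaliser of $Fz_n$ and $1$. But $Fz=(Fz_n)^n$ fixes $E_n$. Hence $\delta^\mu\cdot Fz=(Fz)\cdot\delta^\mu=\delta^\mu$, and $Fz=1$. In particular, $[Z,\SET]\cong\SET$.
\end{example}

\subsection{Toposes}
The category $[A,\SET]$ is the category of \emph{sheaves} on a space $A$, and its colimits are computed pointwise. Since $\SET$ is precontinuous, Propositions \ref{Kan} and \ref{Compl} give

\begin{corollary}\label{Subtopos}
For a subspace $A$ of a small space $B$, the restriction functor $[B,\SET]\to[A,\SET]$ has a fully faithful right adjoint.
\end{corollary}

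\begin{remark}
In \cite[Table 1]{SY26} it is left open whether a fully faithful map induces an embedding of the toposes of sheaves, and whether a faithful map induces a localic morphism. Corollary \ref{Subtopos} answers the first question positively for small spaces. The answer to the second one is negative. In Example \ref{Circle}, the inclusion $\Alex\{\pm1\}\to Z$ is faithful, but the geometric morphism from $\{\pm1\}$-sets to $\SET$ is not localic.
\end{remark}

We now deduce the known strong conceptual completeness theorem from the injectivity of $\SET$. Nothing above depends on it.

\begin{theorem}[\cite{Saa25,GMT25,Ham25}; for coherent toposes \cite{Mak87,Lur18}]\label{Makkai}
Let $S\subseteq\pt\E$ be a separating set of points of a Grothendieck topos $\E$. Then the evaluation functor $\mathrm{ev}:\E\to[S,\SET]$ is an equivalence.
\end{theorem}
\begin{proof}
Choose a small dense full subcategory $\D\subseteq\E$ closed under finite limits, and let $a:\PSh(\D)\to\E$ be sheafification. The category $B=\Lex(\D,\SET)$ is locally finitely presentable, with pointwise ultraproducts. An inverse image functor is the left Kan extension of its restriction to $\D$, so we may regard $S$ as a subspace of $B$.

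For $b\in B$, the arrows from $b$ into $S$ have only a set of types. Indeed, given $r:b\to\prod_\mu x_i$, choose a representative for the image of each element of $b$. This gives partial functions $f_i$ from the elements of $b$ to those of $x_i$. Then $r$ is a reindexing along $i\mapsto(x_i,f_i)$, and these pairs range over a set which depends only on $b$ and $S$. Hence $S$ is small and $S\subseteq B$ is admissible.

By Theorem \ref{Monadic}, $[B,\SET]\simeq\PSh(\D)$. By Proposition \ref{Kan}, the restriction functor $\PSh(\D)\to[S,\SET]$ has a fully faithful right adjoint. It is isomorphic to $\mathrm{ev}\circ a$, since both preserve colimits and they agree on representables. As $S$ is separating, it inverts the same morphisms as $a$. A functor with a fully faithful right adjoint is the localisation at the morphisms which it inverts. Therefore $\mathrm{ev}$ is an equivalence.
\end{proof}

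A topos is \emph{injective} if geometric morphisms into it extend, up to isomorphism, along all inclusions of toposes. By \cite{Joh81}, the injective toposes are the retracts of the toposes $\PSh(\D)$ with $\D$ small and finitely complete. We write $\Geom$ for the category of geometric morphisms and natural transformations between their inverse images.

\begin{theorem}\label{Baer}
For a Grothendieck topos $\E$ with enough points, the following conditions are equivalent.
\begin{eqcond}
\item $\E$ is an injective topos.
\item $\pt\E$ is an injective space.
\item For each subspace $A$ of a topological space $B$, the restriction functor
\[
\Geom(\Sh B,\E)\to\Geom(\Sh A,\E)
\]
has a fully faithful right adjoint.
\end{eqcond}
\end{theorem}
\begin{proof}
We use the reconstruction theorem in its 2-categorical form \cite{Saa25,SY26}: $\pt$ is 2-fully faithful on toposes with enough points, and $\Geom(\Sh A,\E)\simeq[A,\pt\E]$ naturally in the topological space $A$. So (ii) and (iii) are equivalent by Theorem \ref{Main}.

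For $\D$ small and finitely complete, $\pt\PSh(\D)\simeq\Lex(\D,\SET)$, and every locally finitely presentable category has this form. Hence (i) holds if and only if the space $\pt\E$ is a retract of a locally finitely presentable category. The category of points of a topos is accessible, so this is equivalent to (ii) by Corollary \ref{Retract}.
\end{proof}

\end{document}
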